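\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tR}{\tilde R}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The number of Eulerian circuits without expansion assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error of Isaev's estimate for the number of Eulerian circuits in every connected multigraph with even degrees. The bounds are expressed through effective resistances, and their leading constants are best possible. We also find the first correction term. For simple graphs, the estimate is correct up to a constant factor as soon as the minimum degree is linear, and we determine this factor asymptotically.
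\end{abstract}

\section{Introduction}

Let $G$ be a connected graph with even degrees. Write $Eul(G)$ for the number of closed walks that traverse each edge once, where walks differing by a cyclic shift are identified. Isaev \cite{Isaev2011} determined $Eul(G)$ up to a constant factor for simple graphs on $n$ vertices with algebraic connectivity at least $\sigma n$. The aim of this paper is to remove that hypothesis.

The case $G=K_n$ was solved by McKay and Robinson \cite{MR}. The closest earlier result is Isaev's later paper \cite{Isaev2013}, which gives an asymptotic formula for the same class of graphs as \cite{Isaev2011}. For the related count of Eulerian orientations, Isaev, McKay and Zhang treated expanders of polylogarithmic degree \cite{IMZ1} and gave a general upper bound in terms of spanning trees \cite{IMZ2}. Computing $Eul(G)$ exactly is $\#P$-complete \cite{BW}, while a polynomial randomized approximation scheme was given recently by Chen and Liu \cite{CL}.

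The asymptotic formulas above come from an oscillatory integral, and expansion is needed to localize it. We work with nonnegative quantities instead. The lower bound is obtained by identifying vertices two at a time, the upper bound by giving the edges random costs, and the correction term by repeatedly adding parallel edges.

The paper is organized as follows. Section 2 states the results and compares them with \cite{Isaev2011,Isaev2013}. Section 3 collects properties of the Laplacian matrix. In Section 4 we express the effect of identifying vertices as an expectation. Section 5 proves the general bounds, and Section 6 computes the dominant correction. The asymptotic formulas are proved in Section 7. One lemma on concentration is deferred to Section 8. Section 9 contains the examples showing sharpness.

\section{Estimates of the number of Eulerian circuits}

Graphs may have loops and multiple edges unless they are called simple. A loop contributes $2$ to the degree and has two directions. We assume that
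\begin{equation}\label{G}
G \text{ is connected and all its degrees are even.}
\end{equation}
Let $n=|VG|$ and $m=|EG|$, let $d_v$ be the degree of $v$, and let $t(G)$ be the number of spanning trees. Define $\rho(G)$ by
\begin{equation}\label{rho}
Eul(G)=\rho(G)\;2^{m-\frac{n-1}{2}}\pi^{-\frac{n-1}{2}}\sqrt{t(G)}\,\prod_{v\in VG}\Big(\frac{d_v}{2}-1\Big)!\,,
\end{equation}
with $\rho=1$ for a single vertex without edges.

Let $Q$ be the Laplacian matrix, in which loops are ignored, and let $\lambda_1$ be its second-smallest eigenvalue. Put $\En(f)=f^TQf$. The \emph{effective resistance} between $u$ and $v$ is
\begin{equation}\label{R}
R_{uv}=\max\big\{(f(u)-f(v))^2 : \En(f)\le1\big\}.
\end{equation}
For an edge $e=uv$ we write $R_e=R_{uv}$. Define
\begin{equation}
\Phi=\sum_{e\in EG}R_e^2,\qquad D=\max_{u,v}R_{uv},\qquad
\tau=\frac14\sum_{uv\in EG}(R_{uw}-R_{vw})^2 .
\end{equation}
The number $\tau$ does not depend on the vertex $w$ (see Section 3). It is the squared circumradius of Fiedler's simplex of $G$, see \cite{DL}. Constants in $O(\cdot)$ are absolute unless stated otherwise.

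Our main results are the next two theorems.

\begin{Theorem}\label{T1}
For every graph satisfying \eqref{G},
\begin{equation}\label{main}
-\frac14\sum_{e\in EG}R_e^2\ \le\ \log\rho(G)\ \le\ \frac14\sum_{e\in EG}R_e^2+\frac34\sum_{e\in EG}R_e^3 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
For every graph satisfying \eqref{G},
\begin{equation}
\log\rho(G)=-\tau+O(D\Phi).
\end{equation}
\end{Theorem}

\begin{Remark}
Neither coefficient $\frac14$ in \eqref{main} can be decreased, even at the cost of an arbitrary multiple of $\sum R_e^3$. See Section 9.
\end{Remark}

For a simple graph let $\delta$ be the minimum degree and $\kappa$ the edge connectivity, and put
\begin{equation}
A=\sum_{v\in VG}\frac1{d_v+1},\qquad
K=-\frac14\sum_{uv\in EG}\Big(\frac1{d_u+1}-\frac1{d_v+1}\Big)^2 .
\end{equation}

\begin{Corollary}\label{C}
For every simple graph with $n\ge2$ satisfying \eqref{G},
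\begin{equation}\label{C1}
e^{-A}\le\rho(G)\le e^{4A}
\end{equation}
and
\begin{equation}\label{C2}
\log\rho(G)=K+O(DA),\qquad\text{where}\quad D\le\min\Big\{\frac2{\lambda_1},\ \frac{20n}{\delta\kappa}\Big\}.
\end{equation}
\end{Corollary}

If $\delta\ge\sigma n$, then $A\le1/\sigma$, and \eqref{C2} is an asymptotic formula whenever $\kappa\to\infty$. Cuts of bounded size contribute an explicit additional factor.

\begin{Theorem}\label{T3}
Fix $\sigma>0$ and consider a sequence of simple graphs satisfying \eqref{G}, with $n\to\infty$ and $\delta\ge\sigma n$. Suppose that $VG$ is partitioned into sets which induce subgraphs with edge connectivity tending to infinity. Suppose also that shrinking each set to a vertex and deleting loops gives a fixed graph $H$. Then
\begin{equation}
\rho(G)=(1+o(1))\,\rho(H)\,e^{K}.
\end{equation}
Every sequence as in the first sentence has a subsequence admitting such partitions.
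\end{Theorem}

In this notation the earlier results read as follows.

\begin{Theorem}[Isaev \cite{Isaev2011,Isaev2013}]\label{TI}
Let $G$ be simple and satisfy \eqref{G}, and let $\lambda_1\ge\sigma n$. Then, as $n\to\infty$, $\rho(G)$ lies between two positive constants depending only on $\sigma$. Moreover, $\log\rho(G)=K+O_{\sigma,\varepsilon}(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.
\end{Theorem}

We have $\lambda_1\le\delta+1$, see \cite{Fiedler}. Hence Corollary \ref{C} contains Theorem \ref{TI} and reduces its error term to $O(\sigma^{-2}n^{-1})$. The first assertion of Theorem \ref{TI} extends to all connected graphs with $\delta\ge\sigma n$, whereas the degree condition in \cite{Isaev2011} requires $\sigma>1/2$. The formula $\rho(G)\sim e^K$ holds whenever $\delta\lambda_1/n\to\infty$ or $\delta^2\kappa/n^2\to\infty$.

\section{Some properties of the Laplacian matrix}

In this section $G$ is connected, and its degrees may be odd. We denote by $G/U$ the graph obtained by identifying the vertices of $U$ and keeping all edges, and we write $G/uv$ if $U=\{u,v\}$. The indicator vector of a vertex $u$ is $1_u$.

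We use the following standard facts, see \cite[Chapters 2 and 4]{LP}. The resistance is a metric, and it does not increase when edges are added or vertices are identified. An edge $e$ lies in a uniformly random spanning tree with probability $R_e$, and
\begin{equation}\label{Kirch}
t(G/uv)=R_{uv}\,t(G),\qquad \sum_{e\in EG}R_e=n-1 .
\end{equation}
Fix a root $w$. Delete its row and column from $Q$, invert, and extend the result by zeros to a matrix $g$. Give the edges arbitrary directions and put $Y_{ef}=(1_u-1_v)^Tg(1_{u'}-1_{v'})$ for $e=uv$ and $f=u'v'$. Then $Y$ is an orthogonal projection with diagonal $(R_e)$, so
\begin{equation}\label{Y}
\sum_eY_{ef}^2=R_f,\qquad Y_{ef}^2\le R_eR_f .
\end{equation}

Let $r_w(u)=R_{uw}=g_{uu}$. Since $R_{uv}=g_{uu}+g_{vv}-2g_{uv}$, we have
\begin{equation}\label{Qr}
(Qr_w)(u)=2-2\cdot1_w(u)-\sum_{e\ni u}R_e .
\end{equation}
It follows that $\En(r_w)-\En(r_{w'})=2(r_w+r_{w'})^T(1_{w'}-1_w)=0$. Thus $\tau=\En(r_w)/4$ does not depend on $w$. By the triangle inequality, $\tau\le\Phi/4$.

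We denote by $G^e$ the graph obtained by adding two new edges parallel to $e$.

\begin{Lemma}\label{Ladd}
If $G$ has no loops and $D\le1/16$, then
\begin{equation}\label{add}
\sum_{e\in EG}\big(\Phi(G^e)-\Phi\big)\le-\Phi,\qquad
\sum_{e\in EG}\big(\tau(G^e)-\tau\big)=-2\tau+O(D\Phi).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Ladd}]
Let $e=uv$. Take $v$ as the root, and put $r=r_v$ and $j=g1_u$. Then $0\le j\le R_e$ and $\En(j)=R_e$. Increasing the conductance of $e$ by $c$ replaces $g$ by $g-\theta jj^T$, where $\theta=c/(1+cR_e)$. In particular $R_f$ becomes $R_f-\theta Y_{ef}^2$. Taking $c=2$ gives
\[
\Phi(G^e)-\Phi\le-\frac4{1+2D}\sum_fR_fY_{ef}^2+4\sum_fY_{ef}^4+2R_e^2 .
\]
By \eqref{Y}, the sum over $e$ is at most $\big(2+4D-\frac{4}{1+2D}\big)\Phi\le-\Phi$.

The definition $\tau=\En(r_w)/4$ and its independence of $w$ extend to arbitrary positive conductances. After the above increase, $4\tau$ becomes
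\begin{equation}\label{tauc}
\En(r)-2\theta\,r^TQj^2+\theta^2\En(j^2)+\frac{cR_e^2}{(1+cR_e)^2},
\end{equation}
where $j^2$ is the pointwise square. We have $\En(j^2)\le4R_e^3$. Also, $Qj=1_u-1_v$ and
\[
(Qj^2)(z)=2j(z)(Qj)(z)-\sum_{zz'\in EG}(j(z)-j(z'))^2 ,
\]
where the sum is over the edges at $z$. Hence $\|Qj^2\|_1\le4R_e$ and $|r^TQj^2|\le4DR_e$. Now \eqref{tauc} shows that $\tau(G^e)-\tau=2\partial_e\tau+O(DR_e^2)$, where $\partial_e$ is the derivative in the conductance of $e$. Since $\tau$ is homogeneous of degree $-1$ in the conductances, $\sum_e\partial_e\tau=-\tau$.
\end{proof}

\begin{Lemma}\label{Lsimple}
If $G$ is simple and $n\ge2$, then
\begin{equation}
\Phi\le4A,\qquad|\tau+K|\le2DA,\qquad D\le\min\Big\{\frac2{\lambda_1},\ \frac{20n}{\delta\kappa}\Big\}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Lsimple}]
Put $\alpha_v=1/(d_v+1)$, and $x_e=R_e-\alpha_u-\alpha_v$ for $e=uv$. It is known that $x_e\ge0$, see \cite{CFS}. Indeed, for $f=\alpha_u1_u-\alpha_v1_v$ we have $\En(f)\le\alpha_u+\alpha_v$, and we apply \eqref{R}. By \eqref{Kirch}, $\sum_ex_e=A-1$. Since $\alpha_u+\alpha_v\le R_e\le1$,
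\[
\Phi\le\sum_{uv\in EG}(\alpha_u+\alpha_v)^2+2\sum_ex_e\le4A .
\]
By \eqref{Qr}, the $u$-th component of $Q(r_w-\alpha)$ is $2\alpha_u-2\cdot1_w(u)-\sum_{e\ni u}x_e$. This vector has $\ell_1$-norm at most $4A$. Therefore
\[
4|\tau+K|=|(r_w+\alpha)^TQ(r_w-\alpha)|\le2D\cdot4A .
\]

The bound $D\le2/\lambda_1$ follows from \eqref{R}. For the other bound, let $f$ be the potential of a unit current between $u$ and $v$, with values in $[0,R_{uv}]$. Take a level $s$ in this interval which is not a value of $f$. At least $\kappa$ edges cross this level, and their potential differences sum to $1$. Hence some vertex $z$ has $|f(z)-s|\le1/\kappa$. The absolute differences on the edges at $z$ sum to at most $2$, so at least half of them are at most $4/\delta\le4/\kappa$. Thus at least $\delta/2$ vertices have potential within $5/\kappa$ of $s$. Integrating over $s$ gives $R_{uv}\delta/2\le10n/\kappa$.
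\end{proof}

\section{The count expressed as an expectation}

From now on \eqref{G} holds. For $x\ge0$ define
\begin{equation}\label{ab}
b(x)=\frac{\Gamma(\frac{x+1}2)}{\sqrt\pi\,\Gamma(\frac x2+1)}=\frac2\pi\int_0^\infty\frac{ds}{(1+s^2)^{x/2+1}},\qquad
a(x)=xb(x)=\frac2\pi\int_0^\infty\frac{1-(1+s^2)^{-x/2}}{s^2}\,ds .
\end{equation}
For even $x$ we have $b(x)=2^{-x}\binom x{x/2}$. The function $b$ decreases, and $a$ is increasing and concave. Also,
\begin{equation}\label{abid}
\frac1{b(x)}=\frac\pi2\,a(x+1),\qquad a(x+2)=a(x)+b(x).
\end{equation}
In particular $1/b$ is concave. For $x>0$ put $\gamma(x)=a(x)\sqrt{\pi/(2x)}$. Up to a constant, this is the function in Haagerup's proof of the sharp Khintchine inequality \cite{Haagerup}. We have
\begin{equation}\label{gamma}
0>\log\gamma(x)=-\int_0^\infty e^{-xs}\,\frac{\tanh(s/2)}{2s}\,ds\ge-\frac1{4x}.
\end{equation}
To check the equality, note that both sides vanish at infinity, and that their derivatives agree by Gauss's integral for $\Gamma'/\Gamma$.

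For an orientation $O$ and a nonempty set $U\subset VG$, let $f_U(O)$ be the number of spanning forests of $O$ directed towards $U$. In such a forest each vertex of $U$ has out-degree zero and every other vertex has out-degree one. A vertex is \emph{balanced} if its in-degree equals its out-degree, and $O$ is \emph{Eulerian} if all vertices are balanced. We need two classical theorems.

\begin{Theorem}[BEST theorem \cite{AB,TS}]\label{BEST}
Let $O$ be Eulerian. To each Eulerian walk from $w$ to $w$ assign the orders in which it uses the outgoing arcs at the vertices. This is a bijection onto the families of orders in which the last arcs at the vertices other than $w$ form a tree directed towards $w$. Consequently $O$ has $f_w(O)\prod_v(d_v/2-1)!$ Eulerian circuits.
\end{Theorem}

\begin{Theorem}[Tutte \cite{Tutte}]\label{MTT}
Let $Q_O=\sum_{u\to v}c_{uv}1_u(1_u-1_v)^T$, where the sum is over the arcs of a digraph $O$ with weights $c_{uv}$. The minor obtained by deleting the rows and columns of $U$ is the sum, over spanning forests directed towards $U$, of the product of their arc weights.
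\end{Theorem}

Below, $Q_O$ has unit weights. As in \cite{BW}, consider the pairs $(O,T)$, where $O$ is an Eulerian orientation and $T\subset O$ is a spanning tree directed towards $w$. Their number $N(G)$ does not depend on $w$, and by Theorem \ref{BEST}
\begin{equation}\label{N}
\rho(G)=\frac{(2\pi)^{(n-1)/2}\,N(G)}{2^m\sqrt{t(G)}} .
\end{equation}
Choose such a pair uniformly at random, and put
\begin{equation}
p_e=\Prob(e\in T),\qquad \tR_{uv}=\frac1{2N(G)}\sum_{O\text{ Eulerian}}f_{\{u,v\}}(O)\quad(u\ne v),\qquad \tR_{uu}=0 .
\end{equation}
Clearly $\sum_ep_e=n-1$. Adding a loop doubles $N$ and changes none of $\rho$, $R$, $\tR$, $p_e$.

The next lemma compares $Q_O$ with its symmetric part. This is a known device for Eulerian digraphs, see for example \cite{Band}.

\begin{Lemma}\label{Ltilde}
We have $\tR_{uv}\le R_{uv}$ for all $u,v$. For every edge $e=uv$ with $u\neq v$,
\begin{equation}\label{signed}
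\Prob(e\in T,\ e\text{ points to }v)-\Prob(e\in T,\ e\text{ points to }u)=\tR_{uw}-\tR_{vw}.
\end{equation}
Moreover,
\begin{equation}\label{energy}
\Big|\sum_{uv\in EG}(\tR_{uw}-\tR_{vw})^2-4\tau\Big|\le4D\sum_e|p_e-R_e| .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Ltilde}]
Let $W$ be obtained from $Q_O$ in the same way as $g$ was from $Q$. By Theorem \ref{MTT}, $W_{uu}=f_{\{u,w\}}(O)/f_w(O)$ for $u\ne w$, so $\tR_{uw}=\frac12\E W_{uu}$. Since $O$ is Eulerian, $Q_O+Q_O^T=Q$. For $h=W1_u$ we have $h(w)=0$ and
\[
h(u)=h^TQ_Oh=\tfrac12\En(h)\ge h(u)^2/(2R_{uw}).
\]
Thus $W_{uu}\le2R_{uw}$. As $w$ is arbitrary, the first claim follows.

Suppose that $e$ points to $v$ in $O$. Differentiating the determinant in the weight of $e$ gives $\Prob(e\in T\mid O)=W_{uu}-W_{vu}$. Reversing all arcs transposes $Q_O$. The reversed orientation therefore has the same probability as $O$, and for it the conditional probability is $W_{vv}-W_{vu}$. Subtracting and averaging gives \eqref{signed}.

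Put $\tilde r(u)=\tR_{uw}$. Summing \eqref{signed} over the edges at $u$ gives $(Q\tilde r)(u)=2-2\cdot1_w(u)-\sum_{e\ni u}p_e$. By \eqref{Qr}, $\|Q(\tilde r-r_w)\|_1\le2\sum_e|p_e-R_e|$. It remains to use $\En(\tilde r)-\En(r_w)=(\tilde r+r_w)^TQ(\tilde r-r_w)$ and $0\le\tilde r+r_w\le2D$.
\end{proof}

A \emph{$U$-decomposition} $\cP$ is a partition of $EG$ into undirected trails which have both ends in $U$ and no interior vertex in $U$. The two ends may coincide. There are always $q=\frac12\sum_{u\in U}d_u$ trails. Replacing each trail by an edge gives a graph $G_\cP$ on $U$. A \emph{directed} decomposition also specifies one of the two directions of each trail. It induces an orientation of $G$ that is balanced outside $U$.

Let $O$ be any orientation balanced outside $U$, and put $c_U=\prod_{v\notin U}(d_v/2-1)!$. Apply Theorem \ref{BEST} to $O/U$, with the identified vertex as the root and a fixed order of its outgoing arcs. We find that
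\begin{equation}\label{dirdec}
\text{exactly $c_Uf_U(O)$ directed $U$-decompositions induce $O$.}
\end{equation}
An Eulerian circuit of $G$ amounts to a $U$-decomposition $\cP$ together with an Eulerian circuit of $G_\cP$. Thus $c_UN(G)=\sum_\cP N(G_\cP)$, where $N=0$ for disconnected graphs. In the same way $c_UN(G/U)=\sum_\cP2^q$. For a uniformly random $\cP$ we obtain
\begin{equation}\label{ratio}
\frac{\rho(G)}{\rho(G/U)}=(2\pi)^{\frac{|U|-1}2}\sqrt{\frac{t(G/U)}{t(G)}}\ \E\big[2^{-q}N(G_\cP)\big].
\end{equation}

\begin{Lemma}\label{Ltwo}
Let $u\ne v$, and let $X$ be the number of trails joining $u$ to $v$ in a uniformly random $\{u,v\}$-decomposition. Then $X$ is even, and
\begin{equation}\label{two}
\frac{\rho(G)}{\rho(G/uv)}=\sqrt{\frac{\pi R_{uv}}2}\ \E a(X),\qquad
\frac1{\E X}\le\frac{\E b(X)}{\E a(X)}=\tR_{uv}\le R_{uv}.
\end{equation}
If $e=uv$ is an edge, then also
\begin{equation}\label{thick}
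\frac{\rho(G^e)}{\rho(G)}=\frac{1+\tR_e}{\sqrt{1+2R_e}} .
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Ltwo}]
The graph $G_\cP$ consists of $X$ parallel edges and some loops, and its degrees are even. Hence $X$ is even and $2^{-q}N(G_\cP)=a(X)/2$. The first identity follows from \eqref{ratio} and \eqref{Kirch}.

Exactly $2^qb(X)$ ways of directing $\cP$ give an Eulerian orientation. By \eqref{dirdec}, $\tR_{uv}=\E b(X)/\E a(X)$. Since $b$ decreases, $\E[Xb(X)]\le\E X\,\E b(X)$. Together with Lemma \ref{Ltilde} this proves \eqref{two}.

Passing to $G^e$ increases $m$, $q$ and $X$ by $2$, and multiplies $t(G)$ by $1+2R_e$. So \eqref{thick} follows from \eqref{abid}.
\end{proof}

To express $p_e$ in the same way, attach a new loop $\ell$ at the root $w$. In a $\{u,v\}$-decomposition of the resulting graph, consider the trail containing $\ell$. Put $\xi=1$ if both its ends are at $v$, $\xi=-1$ if both are at $u$, and $\xi=0$ otherwise. Put $\chi=1-\xi^2$.

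\begin{Lemma}\label{Lexit}
For every edge $e=uv$ with $u\ne v$ we have $X\ge2$ and
\begin{equation}\label{exit}
p_e-\tR_e=\frac{\E\big[\chi\,b(X)/(X-1)\big]}{\E a(X)},\qquad
\tR_{uw}-\tR_{vw}=\frac{\E[\xi\,b(X)]}{\E a(X)} .
\end{equation}
In particular, $0<\tR_e\le p_e\le2R_e$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Lexit}]
The edge $e$ is itself a trail, so $X\ge2$. Choose a uniformly random Eulerian circuit and cut out $\ell$. This leaves a uniformly random Eulerian walk from $w$ to $w$. By Theorem \ref{BEST}, its orientation and its last exits form a uniformly random pair $(O,T)$. The circuit also determines a decomposition $\cP$, whose probability is proportional to $a(X)$.

Condition on $\cP$. Suppose that the last visit of the walk to $\{u,v\}$ is at $v$. Then either $v=w$, or the last exit from $v$ begins the trail containing $\ell$. In neither case is $e$ an arc of $T$ leaving $v$. The last exit from $u$ begins the last of the $X-\chi$ trails that join $u$ to $v$ and do not contain $\ell$. These trails are interchangeable. Hence $e\in T$ with probability $1/(X-\chi)$, and then $e$ points to $v$. The case of $u$ is symmetric.

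The last visit is at $v$ with conditional probability $(1+\xi)/2$. For $\xi=0$ this follows by reversing the circuit. Therefore $p_e=\E[a(X)/(X-\chi)]/\E a(X)$, and the left side of \eqref{signed} equals $\E[\xi a(X)/X]/\E a(X)$. Now use \eqref{two}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The lower bound follows from an inequality for one identification.

\begin{Lemma}\label{Llow}
For any distinct vertices $u,v$ we have $\rho(G)\ge\gamma(1/R_{uv})\,\rho(G/uv)$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Llow}]
Let $\E'$ be the expectation for the law of $X$ reweighted by $b(X)$. By \eqref{two}, the number $x=\E'X=\E a(X)/\E b(X)$ is at least $1/R_{uv}$. Since $1/b$ is concave,
\[
\frac1{\E b(X)}=\E'\frac1{b(X)}\le\frac1{b(x)} .
\]
Thus $\E a(X)=x\,\E b(X)\ge a(x)\ge a(1/R_{uv})$. Substitute this into \eqref{two}.
\end{proof}

Take a spanning tree and identify the ends of its edges, one edge at a time. Resistances do not increase, and the final one-vertex graph has $\rho=1$. By Lemma \ref{Llow} and \eqref{gamma}, $\log\rho(G)\ge-\frac14\sum R_e$, where the sum is over the tree. Averaging over all spanning trees gives the lower bound in \eqref{main}.

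For the upper bound we assign disjoint events to the pairs $(O,T)$. Their disjointness is the optimality criterion for minimum-cost circulations. It is also closely related to T\'othm\'er\'esz's triangulation of a root polytope by complements of directed trees \cite{Toth}.

\begin{Lemma}\label{Lup}
If $G$ has no loops, then
\begin{equation}\label{up}
\log\rho(G)\le-\sum_{e\in EG}p_e\Big(\log\gamma(1/p_e)+\frac12\log\frac{p_e}{R_e}\Big).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Lup}]
Give the edges independent random costs $c_e$, which change sign when the direction of the edge is reversed. The cost $c_e$ has a distribution function $F_e$ with a positive even density, to be chosen below.

Fix a pair $(O,T)$ and read all costs in the direction of $O$. For a function $h$ on $VG$ with $h(w)=0$, put $y_e=h(u)-h(v)$ for each arc $e=(u\to v)$. Consider the event that some such $h$ satisfies
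\begin{equation}\label{event}
c_e=y_e\quad(e\in T),\qquad c_e<y_e\quad(e\notin T).
\end{equation}
The map $h\mapsto(y_e)_{e\in T}$ is unimodular, so this event has probability
\[
\omega(O,T)=\int_{\mathbb R^{n-1}}\prod_{e\in T}F_e'(y_e)\prod_{e\notin T}F_e(y_e)\,dh .
\]

These events are disjoint. Indeed, any other Eulerian orientation is obtained from $O$ by reversing a nonempty balanced set $C$ of arcs. We have $\sum_Cy_e=0$ and $C\not\subset T$. So on the event \eqref{event} the total cost increases by $2\sum_C(y_e-c_e)>0$, and the costs determine $O$. Next, $h(v)$ is the largest cost of a directed path from $v$ to $w$. Hence the costs determine $h$, and then $T$. It follows that $\sum\omega(O,T)\le1$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
-\log N(G)\ge\frac1{N(G)}\sum_{(O,T)}\log\omega(O,T).
\end{equation}

Now let $h$ be Gaussian with density proportional to $e^{-\En(h)/2}$. Its entropy is $\frac{n-1}2\log(2\pi e)-\frac12\log t(G)$, and each $y_e$ is centred with variance $R_e$. Apply Jensen's inequality to each $\omega(O,T)$ with respect to this measure. Then \eqref{amgm} gives
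\begin{equation}\label{jensen}
-\log N(G)\ge\frac{n-1}2\log(2\pi e)-\frac12\log t(G)+\sum_eJ_e,
\end{equation}
where $J_e=p_e\,\E\log F_e'(y_e)+(1-p_e)\,\E\log F_e(y_e)$.

Choose $F_e$ so that $Z=F_e(y_e)$ has the beta distribution with both parameters equal to $\beta=\frac12(1+1/p_e)$. This distribution is symmetric about $1/2$, so $F_e'$ is even. Moreover, $F_e'(y_e)$ is the Gaussian density at $y_e$ divided by the beta density at $Z$. Thus
\[
\E\log F_e'(y_e)=-\tfrac12\log(2\pi eR_e)+\log\mathrm B(\beta,\beta)-2(\beta-1)\,\E\log Z .
\]
Since $2p_e(\beta-1)=1-p_e$, the terms with $\E\log Z$ cancel in $J_e$. The duplication formula gives $\mathrm B(\beta,\beta)=2^{-1/p_e}\sqrt{2\pi p_e}\,\gamma(1/p_e)$. Therefore
\[
J_e=-\log2-\frac{p_e}2+p_e\Big(\log\gamma(1/p_e)+\frac12\log\frac{p_e}{R_e}\Big).
\]
Substituting into \eqref{jensen} and using $\sum p_e=n-1$ and \eqref{N}, we obtain \eqref{up}.
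\end{proof}

To finish the proof, delete the loops and write $p_e=(1+x_e)R_e$. By Lemma \ref{Lexit} we have $|x_e|\le1$, and by \eqref{Kirch} we have $\sum x_eR_e=0$. For $-1<x\le1$,
\[
(1+x)\log(1+x)-x\ge\frac{x^2}{2+2x/3}\ge\frac38x^2,\qquad(1+x)^2\le1+3|x| .
\]
Combining these with \eqref{up} and \eqref{gamma}, we get
\[
\log\rho(G)\le\sum_e\Big(\frac14R_e^2+\frac34R_e^2|x_e|-\frac3{16}R_ex_e^2\Big)\le\sum_e\Big(\frac14R_e^2+\frac34R_e^3\Big).
\]
This proves Theorem \ref{T1}.\hfill$\square$

\section{The dominant part of the correction}

In this section we evaluate \eqref{exit} for small $D$. The required concentration is as follows.

\begin{Lemma}\label{Lconc}
Let $D\le1/16$, and let $X,\xi,\chi$ be as in Lemma \ref{Lexit}. Then $X/2$ is distributed as a sum of independent Bernoulli variables. Moreover, $X$ is measurable with respect to a $\sigma$-algebra $\mathcal F$ for which $\bar\xi=\E(\xi\mid\mathcal F)$ and $\bar\chi=\E(\chi\mid\mathcal F)$ satisfy
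\begin{equation}\label{conc}
\Var\bar\xi=O(D),\qquad\Var\bar\chi=O(D),\qquad\E\chi=\tfrac12\big(1-(\E\xi)^2\big)+O(D).
\end{equation}
\end{Lemma}

The proof of Lemma \ref{Lconc} is given in Section 8.

\begin{Lemma}\label{Ldrift}
There is an absolute constant $D_0\in(0,1/16]$ such that, if $G$ has no loops and $D\le D_0$, then
\begin{equation}
\sum_{e\in EG}\log\frac{\rho(G^e)}{\rho(G)}=2\tau+O(D\Phi).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Ldrift}]
Fix $e=uv$ and put $\mu=\E X$. By \eqref{two}, $1/\mu\le R_e\le D$. Lemma \ref{Lconc} and Chernoff's inequality give
\begin{equation}\label{chernoff}
\Var X\le2\mu,\qquad\Prob(X<\mu/2)\le e^{-\mu/16}.
\end{equation}
Let $f(x)$ be $a(x)$, $b(x)$ or $b(x)/(x-1)$, and let $\nu$ be $\frac12$, $-\frac12$ or $-\frac32$, respectively. By \eqref{gamma}, $f(x)=\sqrt{2/\pi}\,x^\nu(1+O(1/x))$ for $x\ge2$. Define $\eta$ by
\[
f(X)=\sqrt{2/\pi}\,\mu^\nu\Big(1+\nu\frac{X-\mu}\mu+\eta\Big).
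\]
If $X\ge\mu/2$, then Taylor's theorem gives $\eta=O\big((X-\mu)^2/\mu^2+1/\mu\big)$. Otherwise $\eta=O(\mu^{3/2})$. By \eqref{chernoff}, $\E|\eta|=O(D)$.

Let $Z$ be $1$, $\bar\xi$ or $\bar\chi$. By \eqref{conc}, \eqref{chernoff} and the Cauchy--Schwarz inequality, $\E[Z(X-\mu)]/\mu=O(D)$. Hence $\E[Zf(X)]=\sqrt{2/\pi}\,\mu^\nu(\E Z+O(D))$. If $D_0$ is small enough, \eqref{two} and \eqref{exit} now give
\[
\tR_e=\frac{1+O(D)}\mu,\qquad
\tR_{uw}-\tR_{vw}=\frac{\E\xi+O(D)}\mu,\qquad
p_e-\tR_e=\frac{\E\chi+O(D)}{\mu^2}.
\]
In particular $p_e-\tR_e=O(R_e^2)$. By the last relation in \eqref{conc},
\begin{equation}\label{local}
p_e-\tR_e=\tfrac12\tR_e^2-\tfrac12(\tR_{uw}-\tR_{vw})^2+O(DR_e^2).
\end{equation}

Since $\sum p_e=\sum R_e$, we have $\sum(R_e-\tR_e)=\sum(p_e-\tR_e)=O(\Phi)$. Both sums have nonnegative terms. It follows that $\sum|p_e-R_e|=O(\Phi)$ and $\sum\tR_e^2=\Phi+O(D\Phi)$. Summing \eqref{local} and using \eqref{energy}, we obtain
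\[
\sum_e(R_e-\tR_e)=\tfrac12\Phi-2\tau+O(D\Phi).
\]
Finally, \eqref{thick} gives
\[
\sum_e\log\frac{\rho(G^e)}{\rho(G)}=\sum_e\Big(\tR_e-R_e-\tfrac12\tR_e^2+R_e^2+O(R_e^3)\Big)=2\tau+O(D\Phi).\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{T2}, Corollary \ref{C} and Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
We may delete the loops and assume that $n\ge2$. Put $L(G)=\log\rho(G)+\tau(G)$. By Theorem \ref{T1}, $|L|\le\frac54\Phi$ for every graph. This settles the case $D>D_0$.

Let $D\le D_0$ and $G_0=G$. Obtain $G_{i+1}=G_i^e$ by choosing $e$ uniformly among the $m+2i$ edges of $G_i$. All these graphs satisfy \eqref{G}, and $D(G_i)\le D$. Put $\Phi_i=\E\Phi(G_i)$. By Lemma \ref{Ladd},
\[
\Phi_i-\Phi_{i+1}\ge\frac{\Phi_i}{m+2i}.
\]
Hence $\Phi_i\to0$, and so $\E L(G_i)\to0$. The terms $\pm2\tau$ in Lemmas \ref{Ladd} and \ref{Ldrift} cancel. Thus, for an absolute constant $C$,
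\[
|\E L(G_{i+1})-\E L(G_i)|\le\frac{CD\,\Phi_i}{m+2i}\le CD(\Phi_i-\Phi_{i+1}).
\]
Summing over $i$ gives $|L(G)|\le CD\Phi$.
\end{proof}

Corollary \ref{C} follows from Theorems \ref{T1} and \ref{T2} and Lemma \ref{Lsimple}.

\begin{proof}[Proof of Theorem \ref{T3}]
Here constants may depend on $\sigma$ and $H$. Let $V_1,\dots,V_k$ be the parts, and let $h=|EH|$ be the number of edges between them. Each induced graph $G[V_i]$ has minimum degree at least $\sigma n-h$. By Lemma \ref{Lsimple}, all resistances inside these graphs are at most some $\eta=o(1)$.

Choose $u_i\in V_i$ with no neighbours outside $V_i$, and put $U=\{u_1,\dots,u_k\}$. The graph $G/U$ is simple, has minimum degree at least $\sigma n$, and satisfies $D(G/U)\le2\eta$ and $K(G/U)=K+O(1/n)$. By Corollary \ref{C},
\begin{equation}\label{GU}
\rho(G/U)=(1+o(1))e^K .
\end{equation}
This completes the case $k=1$, so let $k\ge2$.

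For $\varphi\in\mathbb R^k$ let $\En_U(\varphi)$ be the minimum of $\En(f)$ subject to $f(u_i)=\varphi_i$ for all $i$. This is the quadratic form of the Schur complement of $Q$ on $U$. Let $\En_H$ be the Laplacian form of $H$. Taking $f$ constant on the parts gives $\En_U\le\En_H$. Conversely, by \eqref{R} the minimizer differs from $\varphi_i$ on $V_i$ by at most $\sqrt{\eta\,\En_U(\varphi)}$. Hence $\En_H\le(1+2\sqrt{h\eta})^2\En_U$. Thus the Schur complement tends to the Laplacian matrix of $H$, and by the matrix-tree theorem
\begin{equation}\label{tH}
t(G)/t(G/U)\to t(H).
\end{equation}

In a uniformly random $U$-decomposition, let $X_i$ be the number of trails joining $u_i$ to $U\setminus\{u_i\}$. Each of them uses an edge leaving $V_i$, so $X_i\le\deg_H(i)$. Apply \eqref{two} to the graph in which $U\setminus\{u_i\}$ is identified. This gives $\E X_i\ge\En_U(1_i)\to\deg_H(i)$. So with probability $1-o(1)$ we have $X_i=\deg_H(i)$ for all $i$. In that case exactly $h$ trails have distinct ends, and each contains exactly one edge between the parts. Then $G_\cP$ is $H$ with loops added. Since always $2^{-q}N(G_\cP)\le2^h$, we get
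\[
\E\big[2^{-q}N(G_\cP)\big]\to2^{-h}N(H).
\]
Combining this with \eqref{ratio}, \eqref{tH}, \eqref{N} and \eqref{GU} proves the formula.

To find the partitions, start with a single part. If some part has an edge cut of bounded size along a subsequence, pass to that subsequence and split the part along the cut. The number of edges between the parts stays bounded, so each part has at least $(\sigma-o(1))n$ vertices. The process therefore stops after fewer than $1/\sigma$ splits. Along a further subsequence the graph $H$ is constant.
\end{proof}

\section{Proof of Lemma \ref{Lconc}}

Call a polynomial \emph{stable} if it does not vanish when all its variables have positive real part. Differentiating a stable polynomial, or setting a variable to zero, gives a polynomial that is stable or identically zero. This follows from the theorems of Gauss--Lucas and Hurwitz. See Choe, Oxley, Sokal and Wagner \cite{COSW}, where the stability of spanning tree polynomials is also discussed. Deducing concentration from the location of zeros is a classical method.

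\begin{Lemma}\label{Lstable}
Choose a $U$-decomposition uniformly at random.
\begin{enumerate}
\item[(a)] If $S$ is the number of trails joining a given $u\in U$ to $U\setminus\{u\}$, then $S/2$ is distributed as a sum of independent Bernoulli variables.
\item[(b)] Let $U=\{u,v,w\}$ have three elements, and let $x,y,z$ be the numbers of trails with ends $uv$, $uw$, $vw$, respectively. Then $\Var(z-y)\le8\,\E(y+z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{Lstable}]
Assign a variable $\zeta_j$ to each vertex $j$. For nonempty $B\subset U$ put
\[
\Psi_B=\sum_F\ \prod_{jk\in EG\setminus F}(\zeta_j+\zeta_k),
\]
where $F$ runs over the spanning forests with exactly one vertex of $B$ in each component. By Theorem \ref{MTT}, $\Psi_B=\det Q_B\prod_{jk\in EG}(\zeta_j+\zeta_k)$. Here $Q_B$ is the Laplacian matrix with conductances $1/(\zeta_j+\zeta_k)$ and with the rows and columns of $B$ deleted. If all $\Re\zeta_j>0$, then $Q_B$ has positive definite Hermitian part. Hence $\Psi_B$ is stable. If $B=U\setminus\{w\}$, adding a variable $\omega$ to the diagonal entry at $w$ shows that $\Psi_B+\omega\Psi_U$ is stable too.

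Let $P_B$ be $c_U$ times the coefficient of $\prod_{j\notin U}\zeta_j^{d_j/2-1}$ in $\Psi_B$. Direct $F$ towards $B$, and let each factor $\zeta_j+\zeta_k$ choose the tail of its edge. This gives
\begin{equation}\label{PB}
P_B\prod_{j\in U\setminus B}\zeta_j=\sum_Oc_Uf_B(O)\prod_{j\in U}\zeta_j^{\mathrm{out}_O(j)},
\end{equation}
where the sum is over orientations balanced outside $U$. By \eqref{dirdec},
\begin{equation}\label{PU}
P_U=\sum_\cP\ \prod_{jk\in EG_\cP}(\zeta_j+\zeta_k).
\end{equation}
This polynomial is not zero, so it is stable. For $\zeta_j=e^{2\theta_j}$ it equals a positive constant times
\begin{equation}\label{cosh}
\prod_{j\in U}e^{d_j\theta_j}\cdot\E\prod_{jk\in EG_\cP}\cosh(\theta_j-\theta_k).
\end{equation}

(a) Take $\theta_u=t/2$, and $\theta_j=-t/2$ for the other $j\in U$. We get $\E(\cosh t)^S\ne0$ for $|\operatorname{Im}t|<\pi/2$. On this strip $\cosh^2t$ takes every value outside $(-\infty,0]$. Thus the probability generating function of $S/2$ has only real nonpositive zeros. Factoring it proves (a).

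(b) Let $B=\{u,v\}$. We claim that
\begin{equation}\label{PBtrail}
P_B=\sum_\cP\Big(\frac y{\zeta_w+\zeta_u}+\frac z{\zeta_w+\zeta_v}\Big)\prod_{jk\in EG_\cP}(\zeta_j+\zeta_k).
\end{equation}
Fix $O$ as in \eqref{PB} and an arc $e$ leaving $w$. In the bijection giving \eqref{dirdec}, place $e$ last at the identified vertex. The trail beginning with $e$ is then traversed last. So the path of last exits from the head of $e$ reaches $U$ at the same vertex as this trail. This vertex is in $B$ exactly when adding $e$ to the forest gives a forest directed towards $B$. Summing over $e$, we see that $c_Uf_B(O)$ counts the directed decompositions inducing $O$ with a marked trail from $w$ to $B$. By \eqref{PB}, this proves \eqref{PBtrail}.

Put $s=y+z$ and take $(\theta_u,\theta_v,\theta_w)=(t,-t,\varphi)$, where $t$ is complex and $|t|<\pi/4$. For a function $Z$ of $\cP$ write
\[
\langle Z\rangle=\frac{\E[Z(\cosh2t)^x(\cosh t)^s]}{\E[(\cosh2t)^x(\cosh t)^s]} .
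\]
The denominator does not vanish, because $P_U$ is stable. So $\langle Z\rangle$ is an even analytic function of $t$.

Since $P_B+\omega P_U$ is stable, $\Re(P_B/P_U)\ge0$. At $\varphi=0$, formulas \eqref{PU} and \eqref{PBtrail} give $2P_B/P_U=\langle s\rangle+\langle z-y\rangle\tanh t$. Averaging over $t$ and $-t$, we conclude that $\Re\langle s\rangle\ge0$.

Next, by \eqref{cosh},
\[
V(t):=\frac{\partial^2\log P_U}{\partial\varphi^2}\Big|_{\varphi=0}
=\langle s\rangle+\big(\langle(z-y)^2\rangle-\langle z-y\rangle^2-\langle s\rangle\big)\tanh^2t .
\]
As a polynomial in $\zeta_w$, $P_U$ has roots $-r_i$ with $\Re r_i\ge0$. Hence $V(t)=\sum_{r_i\neq0}4/(2+r_i+1/r_i)$, and so $\Re V(t)\ge0$.

Both $\langle s\rangle$ and $V$ equal $\E s$ at $t=0$. By Carath\'eodory's inequality for functions with nonnegative real part, their coefficients of $t^2$ have modulus at most $2(4/\pi)^2\E s$. The difference of these coefficients is $\Var(z-y)-\E s$. Since $1+64/\pi^2<8$, this proves (b).
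\end{proof}

\begin{proof}[Proof of Lemma \ref{Lconc}]
The first claim is Lemma \ref{Lstable}(a). If $w\in\{u,v\}$, then $\xi=\pm1$ is constant and $\chi=0$, so \eqref{conc} is trivial. Assume that $w\notin\{u,v\}$.

Let $\E_3$ denote expectation for a uniformly random $\{u,v,w\}$-decomposition $\cP_3$. Define $x,y,z$ as in Lemma \ref{Lstable}, and put $s=y+z$ and $\lambda=\E_3s$. Applying \eqref{two} to $w$ and the identified vertex of $G/uv$, we get
\begin{equation}\label{lambda}
\frac1\lambda\le\frac{\E_3b(s)}{\E_3a(s)}\le D .
\end{equation}

Cutting the trails of a $\{u,v\}$-decomposition at $w$ gives some $\cP_3$. To reverse this operation, first pair the $s$ trails that join $w$ to $\{u,v\}$. Then insert the $(d_w-s)/2$ trails with both ends at $w$ one at a time, beginning with $\ell$. Each is inserted at an existing passage through $w$, in either direction. There is no way to do this if $s=0$, and otherwise there are
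\[
(s-1)!!\;s(s+2)\cdots(d_w-2)=(d_w-2)!!\;a(s)
\]
ways. Thus under $\E$ the law of $\cP_3$ is the uniform law reweighted by $a(s)$. Given $\cP_3$, the pairing is uniform, and $\ell$ lies on a uniformly chosen pair. By \eqref{lambda},
\begin{equation}\label{invs}
\E(1/s)\le D .
\end{equation}

Let $\mathcal F$ be generated by $\cP_3$ and the pairing, and let $j$ be the number of pairs that join $u$ to $v$. Then
\[
X=x+j,\qquad\bar\xi=\frac{z-y}s,\qquad\bar\chi=\frac{2j}s .
\]
By Lemma \ref{Lstable}(a), the bounds \eqref{chernoff} hold for $s$ and $\lambda$ under $\E_3$. Put $c=\E_3(z-y)/\lambda$, so that $|c|\le1$. By Lemma \ref{Lstable}(b),
\[
\E_3(z-y-cs)^2\le2\cdot8\lambda+2\cdot2\lambda=20\lambda .
\]
By \eqref{gamma}, $a(s)$ is of order $\sqrt s$. Since $\lambda\ge16$, Chernoff's bound shows that $\E_3a(s)$ is at least a constant times $\sqrt\lambda$. Separating the cases $s\ge\lambda/2$ and $s<\lambda/2$, we obtain
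\[
\E(\bar\xi-c)^2=O(\lambda^{-1/2})\big(\lambda^{-3/2}\cdot20\lambda+\lambda^{1/2}e^{-\lambda/16}\big)=O(1/\lambda).
\]
Hence $\Var\bar\xi=O(D)$.

For a uniform pairing with $s\ge4$,
\[
\E(j\mid\cP_3)=\frac{yz}{s-1},\qquad\E\big(j(j-1)\mid\cP_3\big)=\frac{y(y-1)z(z-1)}{(s-1)(s-3)} .
\]
Therefore
\[
\E(\bar\chi\mid\cP_3)=\tfrac12(1-\bar\xi^2)+O(1/s),\qquad\Var(\bar\chi\mid\cP_3)=O(1/s),
\]
and these estimates are trivial for $s=2$. Together with \eqref{invs}, $|\bar\xi|\le1$ and $\Var\bar\xi=O(D)$, they give the remaining two claims in \eqref{conc}.
\end{proof}

\section{Final remarks}

Both coefficients $\frac14$ in Theorem \ref{T1} are best possible. First take a path on $n$ vertices and replace each edge by $k$ parallel edges, with $k$ even. Then $N=\big(\frac k2\binom k{k/2}\big)^{n-1}$ and $t(G)=k^{n-1}$, so
\[
\rho(G)=\gamma(k)^{n-1}.
\]
Next do the same to a cycle, with $k=2j-1$ odd. Here $t(G)=nk^{n-1}$. Directing $j$ edges of each bundle clockwise gives $N\ge\binom kj^nj^{n-1}$. By \eqref{abid} and \eqref{N},
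\[
\rho(G)\ge b(k+1)\,n^{-1/2}\,\gamma(k)^{-(n-1)}.
\]
In both families $R_e\le1/k$, so $\sum R_e^2\le(n-1)/k$ and $\sum R_e^3\le(n-1)/k^2$. By \eqref{gamma}, $k\log\gamma(k)\to-\frac14$. It remains to let $n\to\infty$ and then $k\to\infty$.

The exponent in \eqref{C1} has the right order. Take the complete bipartite graph with parts of even sizes $\delta$ and $n-\delta$, where $\delta\to\infty$ and $\delta=o(n)$. Then $\lambda_1=\delta$ and $A\sim n/\delta$, and \eqref{C2} gives $\log\rho(G)\sim-n/(4\delta)$. So no sublinear lower bound on the minimum degree keeps $\rho(G)$ bounded away from zero.

The factor $\rho(H)$ in Theorem \ref{T3} is also necessary. Take two complete graphs of the same odd order, delete an edge from each, and restore the degrees by two edges between them. Then $K=0$, $H$ is a double edge, and $\rho(G)\to\sqrt\pi/2$.

We have not been able to remove the cubic term from \eqref{main}. We conjecture that $|\log\rho(G)|\le\frac14\sum_eR_e^2$ for every graph satisfying \eqref{G}.

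\end{document}
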